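\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ra}{\longrightarrow}

\begin{document}

\title[Monochromatic trees in random graphs: a short proof]
{Monochromatic trees in random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohayakawa, Mota, and Schacht proved that if $p\gg(\ln n/n)^{1/2}$, then
asymptotically almost surely every $2$-colouring of the edges of $G(n,p)$
admits a partition of the vertex set into two monochromatic trees. We give a
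short proof of this theorem that relies only on Chernoff's inequality. A
refinement of the argument yields the sharp threshold conjectured by Bal and
DeBiasio for two colours.
\end{abstract}

\maketitle

\section{Introduction}

Given a graph $G=(V,E)$, the notation $G\ra\Pi_2$ means that, however the edges
of $G$ are coloured red and blue, there are two monochromatic trees in $G$ whose
vertex sets partition $V$. The two trees may have the same colour, and a tree may
be empty or consist of a single vertex. Bal and
DeBiasio~\cite[Conjecture~8.1]{BaDe} conjectured that the binomial random graph
$G(n,p)$ has this property \emph{asymptotically almost surely} (a.a.s.) as soon as
\begin{equation}\label{eq:conj}
  p\geq(1+\eps)\Big(\frac{2\ln n}{n}\Big)^{1/2}
\end{equation}
for a fixed $\eps>0$. The bound comes from the diameter. For
$p\leq(1-\eps)(2\ln n/n)^{1/2}$ there are a.a.s.\ two vertices at distance greater
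than two (see~\cite[Chapter~10]{Bo}). If precisely the edges at these two vertices
are red, then a monochromatic tree through either of them is a star centred there,
and a.a.s.\ two stars do not cover the graph.

Bal and DeBiasio proved that a.a.s.\ $G(n,p)\ra\Pi_2$ for
$p\geq(27\ln n/n)^{1/3}$. Kohayakawa, Mota, and Schacht~\cite[Theorem~1.1]{KMS}
found the order of the threshold by showing that $p\gg(\ln n/n)^{1/2}$ suffices.
Our purpose is to give a short proof of their theorem, in the following slightly
stronger form.

\begin{theorem}\label{thm:main}
If $p=p(n)\geq20\big(\frac{\ln n}{n}\big)^{1/2}$, then a.a.s.\ every red/blue
colouring of the edges of $G(n,p)$ yields a red tree and a blue tree whose vertex
sets partition the vertex set of $G(n,p)$. In particular, a.a.s.\
$G(n,p)\ra\Pi_2$.
\end{theorem}

The proof in~\cite{KMS} treats extremal and non-extremal colourings separately.
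In the extremal case both trees are built at the same time. Every vertex is given
a preferred colour, some vertices can only be attached through triangles that
override the preferences of others, and the resulting conflicts are resolved in
two further rounds. None of these steps is needed here. We show that in
\emph{one} of the colours a greedily grown, robustly connected set contains almost
all vertices. All leftover vertices can then be reached from one of them by paths
of length two in the other colour.

The same approach gives the constant in~\eqref{eq:conj}. This was left open
in~\cite{KMS} and, as far as we know, has not been proved since.

\begin{theorem}\label{thm:sharp}
For every $\eps>0$ the conclusion of Theorem~\ref{thm:main} holds whenever
$p=p(n)$ satisfies~\eqref{eq:conj}.
\end{theorem}

Several ingredients come from earlier work. Splitting at random a set of vertices
that could join either tree is an idea of Bal and
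DeBiasio~\cite[Section~4.1]{BaDe}, who built on an argument of Haxell and
Kohayakawa~\cite{HK}. It is also used in~\cite{KMS}, from where we borrow two more
ideas: to attach a vertex through many earlier ones, and to exploit the sparseness
of a small leftover set. Our growth rule is that of bootstrap
percolation~\cite{CLR}. Proposition~\ref{prop:large} is a robust analogue of a
result of Bal and DeBiasio~\cite{BaDe2}, by which $2$-coloured graphs without large
bipartite holes have an almost spanning monochromatic component. Finally, Liu and
Yang~\cite{LY} use common neighbourhoods to deal with the vertices outside a large
component when covering random bipartite graphs. They remark that their method
also gives the covering version of the theorem of~\cite{KMS}, in which the two
trees may overlap.

In Section~\ref{sec:gnp} we record four properties of $G(n,p)$, and in
Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from them. These two
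sections contain the whole proof. The additional arguments needed for
Theorem~\ref{thm:sharp} are given in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:gnp}

Throughout, $n$ is sufficiently large. We write $N(v)$ for the neighbourhood of a
vertex~$v$, $e(X)$ for the number of edges inside a set $X$, and $e(X,Y)$ for the
number of edges between disjoint sets $X$ and $Y$. Let $\xi$ be a binomial random
variable with mean $\mu$ and let $\lambda>0$. Chernoff's inequality
(see~\cite[Theorem~2.1]{JLR}) gives
\begin{equation}\label{eq:chernoff}
  \PP(\xi\leq\lambda/2)\leq\ee^{-\lambda/8}\ \text{ if }\mu\geq\lambda
  \qquad\text{and}\qquad
  \PP(\xi\geq2\lambda)\leq\ee^{-\lambda/8}\ \text{ if }\mu\leq\lambda.
\end{equation}

\begin{lemma}\label{lem:gnp}
Let $p\geq20(\ln n/n)^{1/2}$, $t=8\ln n$, and $m=4t/p$. Then a.a.s.\
$G=(V,E)\in G(n,p)$ has the following properties, where $X$ and $Y$ range over all
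subsets of $V$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:codeg} Any two vertices have at least $20t$ common neighbours.
\item\label{it:cut} If $1\leq|X|\leq n/2$, then $e(X,V\setminus X)>2m|X|$.
\item\label{it:pair} If $X$ and $Y$ are disjoint and $|X|,|Y|\geq m$, then
  $e(X,Y)>2t\max\{|X|,|Y|\}$.
\item\label{it:sparse} If $1\leq|X|\leq2m$, then $e(X)<8t|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed vertices or sets, each of the four quantities is binomially distributed.
We apply~\eqref{eq:chernoff} as in the table below, using $p^2n\geq50t$, $pm=4t$,
and $\ee^{-\lambda/8}=n^{-\lambda/t}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|rcl|l}
 & \mu & & \lambda & \text{failure probability at most}\\ \hline
\text{\ref{it:codeg}}  & p^2(n-2)        & \geq & 40t               & n^{-40}\\
\text{\ref{it:cut}}    & p|X|(n-|X|)     & \geq & 4m|X|             & n^{-16|X|}\\
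\text{\ref{it:pair}}   & p|X||Y|         & \geq & 4t\max\{|X|,|Y|\} & n^{-2|X|-2|Y|}\\
\text{\ref{it:sparse}} & p\binom{|X|}{2} & \leq & 4t|X|             & n^{-4|X|}
\end{array}
\]
There are fewer than $n^2$ pairs of vertices and
$\sum_{X\neq\varnothing}n^{-2|X|}=(1+n^{-2})^n-1=o(1)$, so the lemma follows from
the union bound.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $t$ and $m$ be as in Lemma~\ref{lem:gnp}, let $G=(V,E)$ be an $n$-vertex graph
satisfying \ref{it:codeg}--\ref{it:sparse}, and fix a red/blue colouring of $E$.
We call a set of vertices \emph{red-connected} if it is the vertex set of a red
tree, and we call $u$ a \emph{red neighbour} of $v$ if $uv$ is a red edge. These
notions, and the following one, are defined in the same way for blue.

\begin{definition}\label{def:closure}
The \emph{red closure} $R$ of a vertex $r$ is obtained as follows. Start with $r$
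and its red neighbours. As long as some vertex $v$ outside the current set has at
least $t$ red neighbours in it, add $v$ and call the set of these neighbours the
\emph{parent set} of $v$.
\end{definition}

The closure has two properties that we shall use.
\begin{enumerate}[label=\upshape(C\arabic*)]
\item\label{it:closed} Every vertex outside $R$ has fewer than $t$ red neighbours
  in $R$.
\item\label{it:robust} If $Z\subseteq R\setminus\{r\}$ contains no parent set,
  then $R\setminus Z$ is red-connected.
\end{enumerate}
The first is the stopping rule. The second holds because every vertex of
$R\setminus Z$ other than $r$ has a red edge to $r$ or to an earlier vertex of
$R\setminus Z$.

If $V$ is red-connected or blue-connected, there is nothing to prove. Hence
Theorem~\ref{thm:main} follows from Propositions~\ref{prop:large}
and~\ref{prop:split} below.

\subsection{Finding an almost spanning closure}

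We compare a red closure with a blue one.

\begin{proposition}\label{prop:large}
If $V$ is neither red-connected nor blue-connected, then some red or blue closure
misses fewer than $2m$ vertices.
\end{proposition}

\begin{proof}
A smallest blue component has at most $n/2$ vertices and all edges leaving it are
red. By~\ref{it:cut}, one of its vertices has more than $2m$ red neighbours. So
there is a red closure $R$ with $|R|>2m$ and, likewise, a blue closure $B$ with
$|B|>2m$.

By~\ref{it:closed}, at most $t|B\setminus R|$ red edges and at most
$t|R\setminus B|$ blue edges join $R\setminus B$ to $B\setminus R$. In view
of~\ref{it:pair}, one of these two sets has fewer than $m$ vertices. By symmetry
we may assume that $|B\setminus R|<m$, and then $|R\cap B|>m$.

Again by~\ref{it:closed}, every vertex of $Y=V\setminus(R\cup B)$ has fewer than
$2t$ neighbours in $R\cap B$, so~\ref{it:pair} forces $|Y|<m$. Therefore
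$|V\setminus R|=|B\setminus R|+|Y|<2m$.
\end{proof}

\subsection{Connecting the leftover vertices}

The second tree is rooted at a leftover vertex that has few leftover neighbours.

\begin{proposition}\label{prop:split}
If some closure misses fewer than $2m$ vertices, then $V$ can be partitioned into
a red-connected set and a blue-connected set.
\end{proposition}

\begin{proof}
We may assume that the closure in question is the red closure $R$ of a vertex $r$
and that $S=V\setminus R$ is not empty. By~\ref{it:sparse}, some $s\in S$ has
fewer than $16t$ neighbours in $S$. Let $J$ be the set of blue neighbours of $s$
in $R\setminus\{r\}$.

Consider any $v\in S\setminus\{s\}$. By~\ref{it:codeg} and the choice of $s$, the
vertices $s$ and $v$ have at least $4t$ common neighbours in $R$.
By~\ref{it:closed}, fewer than $2t$ of these send a red edge to $s$ or to $v$.
Consequently, $v$ has at least $2t-1\geq t$ blue neighbours in $J$.

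Choose $Z\subseteq J$ uniformly at random. A given parent set is contained in $Z$
with probability at most $2^{-t}$, and a given $v\in S\setminus\{s\}$ has no blue
neighbour in $Z$ with probability at most $2^{-t}$. There are at most $n$ such
events and $n2^{-t}<1$, so for some $Z$ none of them occurs. Then $R\setminus Z$
is red-connected by~\ref{it:robust}. Its complement $S\cup Z$ is blue-connected,
since every vertex of $Z$ is a blue neighbour of $s$ and every vertex of
$S\setminus\{s\}$ has a blue neighbour in $Z$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extension to the sharp threshold}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Its conclusion is preserved under adding
edges, so we may assume that $p^2n=c\ln n$, where $c=2(1+\eps)^2>2$. In this range
$t$ has to be a small multiple of $\ln n$, and the union bound
behind~\ref{it:pair} breaks down. It still works for sets that lie inside
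neighbourhoods. For this reason we measure a set $X\subseteq V$ by
\[
  \|X\|=\max_{v\in V}|N(v)\cap X|
\]
rather than by its size. Note that $\|X\cup Y\|\leq\|X\|+\|Y\|$. We also need the
general form of Chernoff's inequality~\cite[Theorem~2.1]{JLR}: the quantity
\begin{equation}\label{eq:chernoff2}
  \ee^{-\mu}(\ee\mu/a)^a
\end{equation}
is an upper bound for $\PP(\xi\leq a)$ if $0<a\leq\mu$ and for $\PP(\xi\geq a)$ if
$a>\mu$.

\begin{lemma}\label{lem:sharp}
For every $c>2$ there are constants $\delta\geq5\eta>0$ such that the following
holds. If $p^2n=c\ln n$, $d=\delta\ln n$, $t=\eta\ln n$, and
$m=\lceil4t/p\rceil$, then a.a.s.\ $G=(V,E)\in G(n,p)$ has these properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:codeg2} Any two vertices have at least $2d$ common neighbours, and
  any three distinct vertices have at most six.
\item\label{it:cut2} If $1\leq|X|\leq n/2$, then $e(X,V\setminus X)>2m|X|$.
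\item\label{it:pair2} If $X$ and $Y$ are disjoint and $\|X\|,\|Y\|>m$, then
  $e(X',Y')>2tm$ for some $m$-element sets $X'\subseteq X$ and $Y'\subseteq Y$.
\item\label{it:sparse2} If $1\leq|X|\leq4m$, then $e(X)<d|X|/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $\delta$ small in terms of $c$, and then $\eta$ small in terms of
$\delta$. Observe that $4t\leq pm\leq5t$ and $m\gg\ln n$.

By~\eqref{eq:chernoff2}, two given vertices have fewer than $2d$ common neighbours
with probability at most $n^{-c+2\delta\ln(\ee c/(2\delta))+o(1)}$, which is
$o(n^{-2})$ for small $\delta$. The probability that some three vertices have
seven common neighbours is at most $n^{10}p^{21}=o(1)$. This
proves~\ref{it:codeg2}.

In~\ref{it:cut2} the mean is at least $pn|X|/2\geq4m|X|$, provided that
$\eta\leq1/20$. By~\eqref{eq:chernoff}, a given $X$ fails with probability at most
$\ee^{-m|X|/2}$. In~\ref{it:sparse2} the mean is at most $2pm|X|\leq10t|X|$.
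By~\eqref{eq:chernoff2}, a given $X$ fails with probability at most
$(80\ee\eta/\delta)^{d|X|/8}$. For small $\eta$ both bounds are at most
$n^{-2|X|}$, and we conclude as in Lemma~\ref{lem:gnp}.

If~\ref{it:pair2} fails, then there are vertices $u$, $v$, possibly equal, and
disjoint $m$-element sets $X',Y'\subseteq V\setminus\{u,v\}$ such that
$X'\subseteq N(u)$, $Y'\subseteq N(v)$, and $e(X',Y')\leq2tm$. For fixed $u$, $v$,
$X'$, $Y'$ these three events are independent, and $e(X',Y')$ has mean
$pm^2\geq4tm$. By~\eqref{eq:chernoff}, the probability that~\ref{it:pair2} fails
is therefore at most
\[
  n^2\binom nm^2p^{2m}\ee^{-tm/2}
  \leq n^2\big((\ee np/m)^2\,\ee^{-t/2}\big)^m=o(1),
\]
since $np/m\leq c/(4\eta)$, $t\to\infty$, and $m\gg\ln n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $G$ satisfy \ref{it:codeg2}--\ref{it:sparse2} and fix a colouring in which $V$
is neither red-connected nor blue-connected. Closures are now taken with
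$t=\eta\ln n$, which does not affect~\ref{it:closed} and~\ref{it:robust}.

\smallskip
\noindent\emph{First step: choosing the closure.}
As in Proposition~\ref{prop:large}, property~\ref{it:cut2} gives a vertex with
more than $2m$ red neighbours and a vertex with more than $2m$ blue neighbours.
The red closure $R$ of the former and the blue closure $B$ of the latter satisfy
$\|R\|,\|B\|>2m$. By~\ref{it:closed}, the conclusion of~\ref{it:pair2} fails for
both of the pairs
\[
  (R\setminus B,\ B\setminus R)
  \qquad\text{and}\qquad
  \big(R\cap B,\ V\setminus(R\cup B)\big).
\]
The first pair allows us to assume, by symmetry, that $\|B\setminus R\|\leq m$.
Then $\|R\cap B\|>m$, and the second pair gives $\|V\setminus(R\cup B)\|\leq m$.
Hence $S=V\setminus R$ satisfies $\|S\|\leq2m$. Let $r$ be the vertex from which
$R$ was grown.

\smallskip
\noindent\emph{Second step: linking the leftover vertices.}
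For distinct $u,v\in S$ let $C(u,v)$ be the set of their common blue neighbours in
$R\setminus\{r\}$. Call $u$ and $v$ \emph{linked} if they have at most $d$ common
neighbours in $S$. In this case \ref{it:codeg2} and~\ref{it:closed} give
\begin{equation}\label{eq:linked}
  |C(u,v)|\geq d-2t-1\geq2t.
\end{equation}

We claim that every $u\in S$ is linked to all but at most $|S|/3$ of the other
vertices of $S$. Suppose not, and let $A=N(u)\cap S$. Every vertex of
$S\setminus\{u\}$ not linked to $u$ has more than $d$ neighbours in $A$. In
particular, $1\leq|A|\leq\|S\|\leq2m$. Let $W$ consist of $\lceil|A|/3\rceil$ such
vertices and put $X=A\cup W$. Then $|X|\leq2|A|\leq4m$ and $|X|\leq4|W|$. Thus
$e(X)\geq d|W|/2\geq d|X|/8$, which contradicts~\ref{it:sparse2} and proves the
claim.

\smallskip
\noindent\emph{Third step: splitting the closure.}
It suffices to find a set $Z\subseteq R\setminus\{r\}$ containing no parent set
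such that any two vertices of $S$ are joined by a blue path within $S\cup Z$.
Indeed, once we discard the vertices of $Z$ that lie on no such path, $S\cup Z$ is
blue-connected, and $R\setminus Z$ is red-connected by~\ref{it:robust}.

If $|S|\leq t$, then any two vertices of $S$ are linked. We list the vertices of
$S$ and put one vertex of $C(u,v)$ into $Z$ for each consecutive pair $u$, $v$.
Since $|Z|<t$, this set contains no parent set.

If $|S|>t$, consider the constants $q=\ee^{-2/\eta}$ and
$k=\lceil3/(q\eta)\rceil$, and put each vertex of $R\setminus\{r\}$ into $Z$
independently with probability $q$. The probability that $Z$ contains a parent set
is at most $nq^t=1/n$. Now fix distinct $u,v\in S$. By the claim, at least
$|S|/3-2\geq k$ vertices are linked to both. Let $w_1,\dots,w_k$ be $k$ of them.
By~\ref{it:codeg2}, any two of the $2k$ sets $C(u,w_i)$ and $C(v,w_i)$ share at
most six vertices. In view of~\eqref{eq:linked}, deleting all shared vertices
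leaves pairwise disjoint sets
\[
  D_i\subseteq C(u,w_i)\quad\text{and}\quad D_i'\subseteq C(v,w_i)
  \qquad(1\leq i\leq k),
\]
each of size at least $2t-12k\geq t$. If $Z$ meets both $D_i$ and $D_i'$ for some
$i$, then $S\cup Z$ contains a blue path from $u$ to $v$ through $w_i$. By
independence, the probability that there is no such $i$ is at most
$(2\ee^{-qt})^k\leq2^kn^{-3}$. Summing over all pairs $u$, $v$, we see that $Z$ is
as required with probability at least $1-(1+2^k)/n>0$.
\end{proof}

We leave open whether, in the random graph process, $G\ra\Pi_2$ a.a.s.\ starts to
hold at the very moment the diameter drops to two.

\end{document}
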